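\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bE}{\mathbb{E}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Interacting electrons in open quantum systems:
partition noise and a sharp lower bound on the entropy production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
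A thermodynamic uncertainty relation is proved for interacting mesoscopic systems, at any strength of the interaction and of the coupling and without time reversal symmetry. If the reservoirs are coupled proportionally, as in the Anderson and Kondo models, the entropy production $\sigma$, a particle current $J$ and its noise $S$ satisfy $\sigma\geq J\arsinh(J/S)$. This is half of the Brandner-Saito bound for independent electrons, and it cannot be improved. For arbitrary two-terminal junctions at voltage $U$ and temperature $T$, the infimum of the Fano factor is $1/\sinh(eU/k_BT+\kappa/2)$, where $\kappa$ measures the departure from proportional coupling.
\end{abstract}

\section{Introduction}

A mesoscopic system placed between electron reservoirs with different temperatures or chemical potentials carries currents and produces entropy. For independent electrons both are given by the Landauer-B\"uttiker formula, which was derived from the theory of non-equilibrium steady states in \cite{N}, \cite{AJPP}. Nenciu \cite{N} deduced from it, with no use of time reversal symmetry, that the entropy production rate $\sigma$ is strictly positive whenever scattering connects two reservoirs which are not in mutual equilibrium. Two questions come next: how large must $\sigma$ be, and what remains true if the electrons interact?

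Answers to the first question are known as thermodynamic uncertainty relations. Let $J$ be the mean particle current out of a reservoir and $S$ its zero frequency noise (we put $\hbar=k_B=e=1$). For Markov jump processes $\sigma\geq 2J^2/S$ \cite{BaS}, \cite{GHPE}. Coherent conductors violate this inequality \cite{BHS}, and Brandner and Saito \cite{BS1} found its replacement for independent electrons:
\begin{equation}\label{tur}
\sigma\geq c\,J\arsinh (J/S).
\end{equation}
Here $c=2$ under time reversal symmetry, and $c\simeq 0.85$ works in general. A large deviation version is proved in \cite{BS2}, and other currents are treated in \cite{TS}, \cite{X1}. All these results rest on one-particle scattering theory.

Much less is known with interactions. It is expected in \cite{BS1} that (\ref{tur}) withstands moderate ones. Related bounds were tested on interacting dots with a master equation in \cite{STFG}, and the extension beyond independent electrons is named as an open problem in \cite{TS}. The available bounds for general quantum systems either involve costs other than $\sigma$ \cite{PTS}, \cite{VHS}, or come from the fluctuation theorem and lose their content at large times \cite{HV}, \cite{TGGL}. In the opposite direction, Markovian quantum clocks can be exponentially more precise than the classical relation allows \cite{M}, and a single unitary collision can transfer charge almost deterministically at fixed entropy cost \cite{X2}.

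The aim of this note is to settle the validity of (\ref{tur}) for interacting electrons. The answer is governed by the level width matrices $\Gamma_j$, which describe the contact with the $j$th reservoir. Following Meir and Wingreen \cite{MW}, the coupling is called {\em proportional} if $\Gamma_j=a_j\Gamma$ with constants $a_j$. This is the case for the Anderson and Kondo models, and for any molecule attached by one site to identical leads. We prove the following.

\begin{enumerate}
\item[(a)] For proportional coupling, (\ref{tur}) holds with $c=1$ for every sample, every interaction, and all temperatures and chemical potentials (Theorem \ref{main}).
\item[(b)] Take two reservoirs at the same temperature, with bias $A=\beta(\mu_1-\mu_2)$, and suppose that $c_1\Gamma_2\leq\Gamma_1\leq c_2\Gamma_2$. Then, with $\kappa=\log(c_2/c_1)$,
\begin{equation}\label{fano}
S\geq\frac{|J|}{\sinh(|A|+\kappa/2)},
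\end{equation}
and a corresponding bound holds for large deviations (Theorem \ref{two}).
\item[(c)] The bound (\ref{fano}) is optimal for every $A>0$ and every $\kappa\in[0,\infty]$, already among time reversal invariant Hamiltonians (Theorem \ref{opt}).
\end{enumerate}
At equal temperatures $\sigma=AJ$. So (c) shows that $c=1$ is the best constant for proportional coupling, and that no $c>0$ works for all samples once some $\kappa>0$ is allowed.

We add two comments on the scope of these statements. First, convergence to a steady state, which is a hard problem at strong interaction (see \cite{JP}, \cite{CMP} for the perturbative theory), is neither assumed nor proved in (a) and (b). The bounds are established at every finite time, with errors independent of time. Second, the examples in (c) need large samples and couplings of high degree. We do not claim that $c=1$ is optimal for a particular sample, such as the one level Anderson model.

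The proofs of (a) and (b) start from an old observation \cite{GR}, \cite{MW}: the sample sees only one linear combination of the reservoir fields. We show that, as a result, each electron taken from or given to the reservoirs chooses its reservoir independently of all the others, whatever happens inside the sample. This partition noise cannot be suppressed, and it is small only if much entropy is produced.

Section 2 describes the model and proves the independence property. Section 3 contains the proofs of (a) and (b). Section 4 lists some extensions and then constructs the examples in (c).

\section{The model and its counting statistics}

The reservoirs are free Fermi gases with one-particle space and Hamiltonian
\[
\cH=\oplus_{j=1}^N\cH_j,\qquad H_0=\oplus_{j=1}^NH_j .
\]
The $\cH_j$ are separable and the $H_j$ are arbitrary self-adjoint operators. We write $\Pi_j$ for the projection onto $\cH_j$, and $c(g)$, $c^*(g)$ for the annihilation and creation operators. The initial state $\omega_R$ is gauge invariant and quasi-free, with density $F=\oplus_jf_j(H_j)$, where
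\begin{equation}
f_j(E)=(1+e^{x_j(E)})^{-1},\qquad x_j(E)=\beta_j(E-\mu_j),\qquad 0<\beta_j<\infty .
\end{equation}

The sample has a finite dimensional many-body space $\cH_\cS$ and a particle number $N_\cS$. Let $M$ be the diameter of the spectrum of $N_\cS$. The initial state is $\omega=\omega_\cS\otimes\omega_R$, with $\omega_\cS$ arbitrary. The Hamiltonian is
\[
H=d\Gamma(H_0)+V .
\]
Here $V$ is any self-adjoint polynomial in $c(g_l)$, $c^*(g_l)$, $l=1,\dots,d$, which has coefficients in $\cB(\cH_\cS)$ and conserves the total particle number. We assume $g_l\in D(H_0)$. The Hamiltonian of the sample is included in $V$. If the sample is made of fermionic orbitals, the Jordan-Wigner factors $(-1)^{N_\cS}$ are included in the coefficients.

The level widths are the $d\times d$ matrix valued measures
\begin{equation}
\Gamma_j(I)_{ll'}=\langle g_l,\Pi_j1_I(H_0)g_{l'}\rangle,\qquad I\subset\mathbb{R}.
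\end{equation}
The coupling is proportional if $\Gamma_j=a_j\sum_k\Gamma_k$ with constants $a_j>0$. For $N=2$ the {\em mismatch} $\kappa\in[0,\infty]$ is the infimum of $\log(c_2/c_1)$ over all $0<c_1\leq c_2$ such that $c_1\Gamma_2\leq\Gamma_1\leq c_2\Gamma_2$. Throughout, either the coupling is proportional or $N=2$.

Let $\cK$ be the closed span of the vectors $1_I(H_0)g_l$. The compressions of the $\Pi_j$ to $\cK$ commute with $H_0$ and add up to $1$. In both our cases they also commute with each other. Hence we may take $\cK=L^2(X)$, with $H_0$ and these compressions acting as multiplication by functions $E(\xi)$ and $a_j(\xi)$. For proportional coupling the $a_j$ are the constants above. For $N=2$ the function $\log(a_1/a_2)$ takes its values in an interval of length $\kappa$.

The map $\Pi_j\varphi\mapsto\sqrt{a_j}\,\varphi$, $\varphi\in\cK$, is isometric and carries $H_j$ into multiplication by $E$. The part of $\cH_j$ orthogonal to $\Pi_j\cK$ is decoupled. After removing or adding decoupled modes, we may therefore suppose that
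\begin{equation}\label{K}
\cH_j=L^2(X),\qquad H_j=E,\qquad g_l=(\sqrt{a_j}\,\varphi_l)_{j=1}^N .
\end{equation}

We work in the Araki-Wyss representation \cite{AW}. Let $\cF$ be the fermionic Fock space over $\cH\oplus\cH$, with annihilation operators $b_+$ for particles and $b_-$ for holes. Then
\begin{equation}\label{AW}
c(g)=b_+\big(\sqrt{1-F}\,g\big)+b_-^*\big(\sqrt F\,\bar g\big).
\end{equation}
The state $\omega$ is given by a vector $\Omega\in\cH_\cS\otimes\cH_\cS\otimes\cF$, the product of a purification of $\omega_\cS$ and the vacuum. For real functions $q_1,\dots,q_N$ let $q=\oplus_jq_j(H_j)$, and put
\begin{equation}
\hat q=d\Gamma(q\oplus(-q)),\qquad \Lambda=\hat H_0,\qquad \Psi_t=e^{-it(\Lambda+V)}\Omega .
\end{equation}
The group $e^{is\hat q}$ fixes $\Omega$ and implements the automorphisms generated by $d\Gamma(q)$. Therefore
\begin{equation}\label{fcs}
\langle\Psi_t,e^{is\hat q}\Psi_t\rangle=\omega\big(e^{itH}e^{isd\Gamma(q)}e^{-itH}e^{-isd\Gamma(q)}\big),
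\end{equation}
where the right hand side is defined by its Dyson series. This is the usual characteristic function for the change of $d\Gamma(q)$ between measurements at times $0$ and $t$ \cite{JOPP}. If the $q_j$ are affine, the current $I=i[V,\hat q]$ is bounded and
\[
\hat q\Psi_t=e^{-it(\Lambda+V)}\int_0^tI(s)\,ds\;\Omega,
\]
with $I(s)$ in the Heisenberg picture. So the first two moments of the change are those of the time integrated current.

Fix a nonempty proper subset $\cI$ of the reservoirs. Let $Q_t$ be the number of electrons which have left them; it corresponds to $q_j=-1$ for $j\in\cI$ and $q_j=0$ otherwise. The entropy production $\Sigma_t$ is the mean change corresponding to $q_j=x_j$. We write
\begin{equation}\label{rates}
J=\lim\frac{\bE Q_t}{t},\qquad S=\lim\frac{\Var Q_t}{t},\qquad \sigma=\lim\frac{\Sigma_t}{t},
\end{equation}
along any sequence $t\to\infty$ for which the limits exist. Such sequences always exist, because the currents are bounded and we allow $S=\infty$.

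The structure of the counting statistics is described by the following functions on $X$:
\begin{equation}\label{ppm}
\bar f=\sum_ja_jf_j,\qquad p_j^-=\frac{a_jf_j}{\bar f},\qquad p_j^+=\frac{a_j(1-f_j)}{1-\bar f}.
\end{equation}
Both $p^-(\xi)$ and $p^+(\xi)$ are probability vectors.

\begin{proposition}\label{part}
For each $t$ there is a finite random family of points $(\xi_i,\epsilon_i)\in X\times\{+,-\}$, with random labels $j_i\in\{1,\dots,N\}$, which has the following properties.
\begin{enumerate}
\item[(i)] For every $q$, the change of $d\Gamma(q)$ is distributed as $\sum_i\epsilon_iq_{j_i}(E(\xi_i))$.
\item[(ii)] Given the points, the labels are independent, and $j_i=j$ with probability $p_j^{\epsilon_i}(\xi_i)$.
\item[(iii)] Let $\nu_\pm(Y)$ be the mean number of points in $Y\times\{\pm\}$. Then $1+|E|$ is integrable with respect to $\nu_\pm$, and
\begin{equation}\label{cons}
|\nu_+(X)-\nu_-(X)|\leq M,\qquad \Big|\int E\,d\nu_+-\int E\,d\nu_-\Big|\leq2\|V\| .
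\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The $n$th Fock component of $\Psi_t$ is an antisymmetric function of $n$ triples $(\xi_i,\epsilon_i,j_i)$, with values in $\cH_\cS\otimes\cH_\cS$. We use the squared norms of these functions as probability densities. Since $\hat q$ is multiplication by the sum in (i), assertion (i) follows from (\ref{fcs}).

Consider the one-particle functions of the form $\psi(\xi,\epsilon)\sqrt{p_j^\epsilon(\xi)}$. They form a closed subspace, invariant under bounded functions of $\epsilon E$. By (\ref{K}) and (\ref{ppm}), for $g=g_l$ both test functions in (\ref{AW}) lie in this subspace. The Fock space over it, tensored with $\cH_\cS\otimes\cH_\cS$, thus reduces $\Lambda$ and $V$. It contains $\Omega$, and hence $\Psi_t$. The $n$th component of $\Psi_t$ is therefore
\[
\psi_n(\xi_1,\epsilon_1;\dots;\xi_n,\epsilon_n)\prod_{i=1}^n\sqrt{p_{j_i}^{\epsilon_i}(\xi_i)},
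\]
which proves (ii).

The operator $d\Gamma(1+|E|)$ on $\cF$ annihilates $\Omega$, commutes with $\Lambda$, and has a bounded commutator with $V$. So $\Psi_t$ is in its domain, and the integrability follows. Finally, $N_\cS+\hat1$ and $\Lambda+V$ are conserved, while $\hat1\Omega=\Lambda\Omega=0$. This gives (\ref{cons}).
\end{proof}

We now apply this to $Q_t$. Put $p=\sum_{j\in\cI}p_j^-$ and $r=\sum_{j\in\cI}p_j^+$. Given the points, a hole adds $1$ to $Q_t$ with probability $p$, and a particle subtracts $1$ with probability $r$. A variance is at least the mean of the conditional variance, so
\begin{equation}\label{mv}
\bE Q_t=\int p\,d\nu_--\int r\,d\nu_+,\qquad
\Var Q_t\geq\int p(1-p)\,d\nu_-+\int r(1-r)\,d\nu_+ .
\end{equation}
To use charge conservation we pair holes with particles, by means of the measure
\[
\nu=\frac{\nu_-\otimes\nu_+}{\max\{\nu_-(X),\nu_+(X)\}}
\]
on $X\times X$ (with $\nu=0$ if there are no points). Its marginals are at most $\nu_-$ and $\nu_+$, and by (\ref{cons}) the total mass missing from them is at most $M$. Regard $p$ as a function of the first variable and $r$ as a function of the second. Then
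\begin{equation}\label{pair}
\Big|\bE Q_t-\int(p-r)\,d\nu\Big|\leq M,\qquad
\Var Q_t\geq\int\big(p(1-p)+r(1-r)\big)\,d\nu .
\end{equation}

\section{Thermodynamic uncertainty relations}

Let $\Phi(J,S)=J\arsinh(J/S)$ for $S>0$. Put $\Phi(0,0)=0$, and $\Phi(J,0)=\infty$ for $J\neq0$. Since $x\arsinh x$ is convex, $\Phi$ is convex, lower semicontinuous and homogeneous of degree one. It increases with $|J|$ and decreases with $S$. Our main result is:

\begin{theorem}\label{main}
Suppose that the coupling is proportional. Then for all $t$
\begin{equation}\label{finite}
\Sigma_t+C\geq\Phi\big((|\bE Q_t|-M)_+,\Var Q_t\big),
\end{equation}
where $C=2\|V\|\sum_ja_j\beta_j+M|\sum_ja_j\beta_j\mu_j|$. In particular
\begin{equation}\label{steady}
\sigma\geq J\arsinh(J/S).
\end{equation}
\end{theorem}

The proof needs one inequality for numbers. For probability vectors $p$ and $a$ put
\[
K(p|a)=\sum_jp_j\log\frac{p_j}{a_j},\qquad D(p,a)=K(p|a)+K(a|p)=\sum_j(p_j-a_j)\log\frac{p_j}{a_j}.
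\]
A number $p\in(0,1)$ stands for the vector $(p,1-p)$.

\begin{lemma}\label{ineq}
For all $p,r,a\in(0,1)$,
\[
D(p,a)+D(r,a)\geq\Phi\big(p-r,\;p(1-p)+r(1-r)\big).
\]
\end{lemma}

\begin{proof}
We may assume $j:=p-r>0$. Put $s=p(1-p)+r(1-r)$, $y=p+r-1$ and $w=1-y^2$. Then $2s=w-j^2$. Define $u\in(0,1)$ by $2u/(1-u^2)=j/s$, and let $W=j/u$. Then $2s=W-j^2/W$. The function $x-j^2/x$ increases with $x>0$; it is at most $2s$ at $x=w$ and at least $2s$ at $x=1$. Hence $w\leq W\leq1$. Let
\[
\psi(x)=(1+x)\log(1+x)+(1-x)\log(1-x)=\sum_{n\geq1}\frac{x^{2n}}{n(2n-1)} .
\]
Since $\arsinh(j/s)=\log\frac{1+u}{1-u}$, we have
\begin{equation}\label{split}
\Phi(j,s)=W\psi(u)-W\log(1-u^2).
\end{equation}
We bound each of the two terms by one half of the divergences.

The sum $K(p|a)+K(r|a)$ is smallest at $a=(p+r)/2$, where it equals
\[
\sum_\pm\frac{1\pm y}2\,\psi\Big(\frac j{1\pm y}\Big).
\]
For $n\geq1$,
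\[
\sum_\pm\frac{(1\pm y)^{1-2n}}2=w^{1-2n}\sum_\pm\frac{(1\mp y)^{2n-1}}2\geq w^{1-2n}\geq W^{1-2n}.
\]
Comparing the power series term by term gives $K(p|a)+K(r|a)\geq W\psi(u)$.

Next, Jensen's inequality gives $K(a|p)+K(a|r)\geq-2\log b$, where
\[
b=\sqrt{pr}+\sqrt{(1-p)(1-r)}=\sum_\pm\frac{1\pm y}2\sqrt{1-\frac{j^2}{(1\pm y)^2}} .
\]
By the concavity of the square root, and then Bernoulli's inequality with exponent $W\leq1$,
\[
b^2\leq1-\frac{j^2}w=\frac{2s}{2s+j^2}=\Big(1+\frac{Wu^2}{1-u^2}\Big)^{-1}\leq(1-u^2)^W .
\]
So $K(a|p)+K(a|r)\geq-W\log(1-u^2)$. In view of (\ref{split}) the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{ppm}),
\begin{equation}\label{pa}
p_j^--a_j=\frac{a_j(f_j-\bar f)}{\bar f},\qquad p_j^+-a_j=-\frac{a_j(f_j-\bar f)}{1-\bar f}.
\end{equation}
Introduce the positive measure $\cT_t=\nu_-/\bar f+\nu_+/(1-\bar f)$. From (\ref{cons}), (\ref{mv}) and (\ref{pa}), the mean number of electrons which have left the $j$th reservoir is
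\[
\sum_ka_ja_k\int(f_j-f_k)\,d\cT_t,
\]
up to an error of at most $M$. This is a finite time form of the Landauer-B\"uttiker formula of \cite{MW}. The entropy production is treated in the same way. Proposition \ref{part} gives
\[
\Sigma_t=\int\sum_jp_j^+x_j\,d\nu_+-\int\sum_jp_j^-x_j\,d\nu_- .
\]
The function $\sum_ja_jx_j$ is affine in $E$. By (\ref{cons}), subtracting it from both integrands changes the right hand side by at most $C$. Hence
\begin{equation}\label{ent}
\Sigma_t+C\geq\int\theta\,d\cT_t,\qquad\theta=-\sum_ja_j(f_j-\bar f)x_j .
\end{equation}
Now $x_j=\log(1-f_j)-\log f_j$ and $\sum_ja_j(f_j-\bar f)=0$. Therefore
\begin{align*}
\theta&=\sum_ja_j(f_j-\bar f)\log\frac{f_j}{\bar f}+\sum_ja_j(\bar f-f_j)\log\frac{1-f_j}{1-\bar f}\\
&=\bar f\,D(p^-,(a_j))+(1-\bar f)\,D(p^+,(a_j)).
\end{align*}
Both terms are nonnegative. Keeping the first in the integral over $\nu_-$ and the second in the integral over $\nu_+$, we get
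\begin{equation}\label{ent2}
\Sigma_t+C\geq\int D(p^-,(a_j))\,d\nu_-+\int D(p^+,(a_j))\,d\nu_+ .
\end{equation}
Put $a=\sum_{j\in\cI}a_j$. By the log-sum inequality, $D$ does not increase when the labels are merged into the two classes $\cI$ and its complement. Lemma \ref{ineq}, together with the convexity and homogeneity of $\Phi$, now yields
\begin{align*}
\Sigma_t+C&\geq\int\big(D(p,a)+D(r,a)\big)\,d\nu\\
&\geq\Phi\Big(\int(p-r)\,d\nu,\;\int\big(p(1-p)+r(1-r)\big)\,d\nu\Big).
\end{align*}
With (\ref{pair}) this is (\ref{finite}). Dividing by $t$ and using lower semicontinuity gives (\ref{steady}).
\end{proof}

For a pure voltage bias, proportionality can be dropped.

\begin{theorem}\label{two}
Let $N=2$, $\cI=\{1\}$, $\beta_1=\beta_2=\beta$ and $A=\beta(\mu_1-\mu_2)$. Put $B=|A|+\kappa/2$ and suppose that $0<B<\infty$. Then for all $t$
\begin{equation}\label{fano2}
\Var Q_t\geq\frac{|\bE Q_t|-M}{\sinh B},
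\end{equation}
so that (\ref{fano}) holds. Moreover, along the sequence in (\ref{rates}) and for all real $z$,
\begin{equation}\label{ld}
\liminf\frac1t\log\bE e^{zQ_t}\geq2J\coth\frac B2\;\log\frac{\cosh((B+z)/2)}{\cosh(B/2)} .
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{ppm}),
\[
\frac p{1-p}=\frac{a_1}{a_2}\,\frac{f_1}{f_2},\qquad\frac r{1-r}=\frac{a_1}{a_2}\,\frac{1-f_1}{1-f_2}.
\]
The ratios $f_1/f_2$ and $(1-f_1)/(1-f_2)$ lie between $e^{-|A|}$ and $e^{|A|}$. Define $h$ on $X\times X$ by $e^{2h}=p(1-r)/(r(1-p))$. Then $|h|\leq B$ almost everywhere. As before let $j=p-r$ and $s=p(1-p)+r(1-r)$. We have
\[
j=2\sqrt{p(1-p)r(1-r)}\,\sinh h,\qquad j=(s+j^2)\tanh h .
\]
The first identity gives $|j|\leq s\sinh|h|\leq s\sinh B$. By (\ref{pair}) this proves (\ref{fano2}).

Combining the two identities gives $|j|\leq\tanh(|h|/2)\leq u$, where $u=\tanh(B/2)$. The second one also gives $s+j^2\geq|j|\coth B$. Put $e_\pm=\cosh(z/2)\pm u\sinh(z/2)$. Choosing the sign to be that of $j$, we find
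\begin{align*}
(1-p+pe^z)(1-r+re^{-z})&=1+j\sinh z+(s+j^2)(\cosh z-1)\\
&\geq1+\frac{|j|}u(e_\pm^2-1).
\end{align*}
Since $|j|/u\leq1$, the logarithm of the last expression is at least $(2|j|/u)\log e_\pm$; a similar concavity step is used in \cite{BS2}. As $e_+e_-\geq1$, this is in turn at least $(2j/u)\log e_+$ for either sign of $j$. Finally, Jensen's inequality and Proposition \ref{part} give
\begin{align*}
\log\bE e^{zQ_t}&\geq\int\log(1-p+pe^z)\,d\nu_-+\int\log(1-r+re^{-z})\,d\nu_+\\
&\geq\frac2u\log e_+\int(p-r)\,d\nu-M|z| .
\end{align*}
With (\ref{pair}) we obtain (\ref{ld}).
\end{proof}

For $\kappa=0$ and $A>0$, (\ref{ld}) is the bound of \cite{BS2} with the bias doubled.

\section{Generalizations and optimality of the bounds}

We begin with three complements to the results above.

i. Other currents. Let the coupling be proportional, and let the $q_j$ be affine with $|q_j-q_k|\leq\Delta$ on the spectrum of $H_0$ in $\cK$. Heat and energy currents of reservoirs with bounded bands are of this type. The corresponding mean and noise satisfy
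\begin{equation}\label{other}
\sigma\geq\frac{|J_q|}\Delta\log\Big(1+\frac{\Delta|J_q|}{S_q}\Big).
\end{equation}
Indeed, take $\Delta=1$ and let $\Phi_1(J,S)=|J|\log(1+|J|/S)$, which is convex and homogeneous. For a probability vector $(p_j)$ put $\tilde q_j=q_j-\sum_kp_kq_k$, so that $|\tilde q_j|\leq1$. Then
\[
(p_j-a_j)\log\frac{p_j}{a_j}\geq\Phi_1(p_j-a_j,p_j)\geq\Phi_1\big((p_j-a_j)\tilde q_j,\,p_j\tilde q_j^2\big).
\]
Summing over $j$ bounds $D((p_j),(a_j))$ from below by $\Phi_1\big(\sum_j(p_j-a_j)q_j,\sum_jp_j\tilde q_j^2\big)$. Insert this in (\ref{ent2}). The affine function $\sum_ja_jq_j$ contributes $O(1)$ to the mean by (\ref{cons}), and the variance is bounded as in (\ref{mv}). This gives (\ref{other}).

ii. Phonons and driving. The proof of Theorem \ref{two} does not use energy conservation. It applies unchanged if $\cH_\cS$ is infinite dimensional with $N_\cS$ bounded, and if the coefficients of $V$ are bounded, strongly continuous functions of time. In the interaction picture this covers any sample Hamiltonian commuting with $N_\cS$, for instance a dot coupled to phonons.

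iii. Heat engines. Let a proportionally coupled two-terminal device drive a current $J>0$ against the difference $\Delta\mu>0$, with efficiency $\eta$, Carnot efficiency $\eta_C$ and cold temperature $T_c$. Then $\sigma=J\Delta\mu\,(\eta_C/\eta-1)/T_c$. As in \cite{BS1}, but now at any interaction strength, (\ref{steady}) gives
\[
\eta\leq\eta_C\Big(1+\frac{T_c}{\Delta\mu}\arsinh\frac JS\Big)^{-1}.
\]

We turn to optimality. The only fluctuations discarded in (\ref{mv}) are those of the conditional mean of $Q_t$. To remove them we let a very regular clock transfer many electrons at each tick. The clock is a ring clock of the kind introduced in \cite{M}, with couplings chosen so that its waiting time law is explicit.

\begin{theorem}\label{opt}
Let $A>0$, $\kappa\in[0,\infty]$ and $\eta>0$. There is a time reversal invariant model with two reservoirs at the same temperature, with bias $A$ and mismatch $\kappa$, for which the limits (\ref{rates}) exist as $t\to\infty$ and
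\[
J>0,\qquad\sigma=AJ,\qquad\frac SJ<\frac1{\sinh(A+\kappa/2)}+\eta .
\]
For $\kappa=0$ its coupling is proportional.
\end{theorem}

\begin{proof}
The model has four parameters, chosen in this order: a large energy $E_*>0$, a large integer $k$, a small width, and a small coupling constant $\lambda$. The identity $\sigma=AJ$ follows from (\ref{cons}).

\medskip
{\em Step 1: the model.} Let $n=k^2$. The sample space consists of the functions $P(s)e^{-s/2}\in L^2(0,\infty)$, with $P$ a polynomial of degree less than $n$. We take $N_\cS=0$ and the tracial initial state. On this space let $Z=d/ds$, so that $e^{sZ}$ is the left shift. Define vectors $\delta$, $u$ and an operator $L$ by
\[
\langle\delta,v\rangle=v(0),\qquad u(s)=\frac{s^{n-1}e^{-s/2}}{\sqrt{(2n-2)!}},\qquad L=|u\rangle\langle\delta| .
\]
Integration by parts gives $Z+Z^*=-L^*L$. So $Z=-ih-\frac12L^*L$ with $h$ self-adjoint.

Take $d=2k+2$, $\cH_j=L^2(\mathbb{R})\otimes\mathbb{C}^d$, $H_j=E$, $\beta_j=1$ and $\mu_1=-\mu_2=A/2$. Define $a\in[\frac12,1]$ by $a/(1-a)=e^{\kappa/2}$. The orbital $g_l$ lies in the $l$th channel of $\mathbb{C}^d$, and its components in the two reservoirs are $\sqrt{\alpha_l}\,\varphi_l$ and $\sqrt{1-\alpha_l}\,\varphi_l$. The $\varphi_l$ are real Gaussians of a common width, centred at energies $E_l$. We choose
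\[
\begin{array}{lll}
\alpha_l=a\ \ (l\leq k+1),&E_1=\dots=E_k=E_*,&E_{k+1}=0,\\[2pt]
\alpha_l=1-a\ \ (l\geq k+2),\quad&E_{k+2}=\dots=E_{d-1}=-E_*,\quad&E_d=2kE_* .
\end{array}
\]
The mismatch is $\kappa$, and the energies in the two rows have the same sum. Put
\begin{gather*}
Y=b\,c^*(g_d)\cdots c^*(g_{k+2})\,c(g_{k+1})\cdots c(g_1),\\
V=\lambda^2h'+\lambda(L\otimes Y+L^*\otimes Y^*).
\end{gather*}
The constant $b>0$ is fixed below, as is $h'$, which will be $h$ plus a real combination of $L^*L$ and $LL^*$.

For $m\leq n$, the vectors $\delta,h\delta,\dots,h^{m-1}\delta$ span the orthogonal complement of the functions vanishing to order $m$ at $0$. Gram-Schmidt orthonormalization therefore gives a basis in which $h$ is a real Jacobi matrix, and whose first and last vectors are multiples of $\delta$ and $u$. We adjust the phase of $u$, which plays no role below, so that $L$ is real in this basis. Then the whole model is invariant under complex conjugation.

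\medskip
{\em Step 2: reduction to a matrix.} We use the spectral deformation method of \cite{JP}. Let $V^z$, $Y^z$ and $(Y^*)^z$ be obtained from $V$, $Y$ and $Y^*$ by multiplying the annihilation operators of the first reservoir by $e^z$ and its creation operators by $e^{-z}$. Identify $\cH_\cS\otimes\cH_\cS$ with the $n\times n$ matrices. By (\ref{fcs}),
\begin{equation}\label{G}
\bE e^{zQ_t}=\omega\big(e^{itH}e^{-it(d\Gamma(H_0)+V^z)}\big)=\langle\Omega,e^{tG}\Omega\rangle,\qquad G=i(\Lambda+V-V^z_{\rm r}).
\end{equation}
Here $V^z_{\rm r}$ is right multiplication, $O\Omega\mapsto OV^z\Omega$. Let $\cN$ be the number operator of $\cF$. Right multiplication by $c(g)$ and by $c^*(g)$ is given respectively by
\begin{gather*}
\big(b_-^*(F^{1/2}\bar g)-b_+(F(1-F)^{-1/2}g)\big)(-1)^{\cN},\\
\big(b_+^*((1-F)^{1/2}g)-b_-((1-F)F^{-1/2}\bar g)\big)(-1)^{\cN}.
\end{gather*}
Indeed these operators commute with the fields (\ref{AW}) and have the right action on $\Omega$. All test functions occurring in $G$ extend analytically to $|{\rm Im}\,E|<\pi$, with Gaussian decay.

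Translate the energies of particles and holes in opposite directions by a real $\vartheta$. This unitary fixes $\Omega$ and turns $\Lambda$ into $\Lambda+\vartheta\cN$, while the other terms of $G$ become bounded operators analytic in $|{\rm Im}\,\vartheta|<\pi$. By the Dyson series, the matrix element in (\ref{G}) is analytic in $0<{\rm Im}\,\vartheta<\pi$ and continuous up to the real axis, where it is constant. So we may put $\vartheta=i$, and replace $G$ by
\[
G=G_0+\lambda G_1(z)+\lambda^2G_2,\qquad G_0=i\Lambda-\cN,
\]
with $G_1(z)$ and $G_2$ bounded.

The kernel of $G_0$ consists of the matrices tensored with the vacuum. Let $P$ be the projection onto it. Then $\|e^{G_0}(1-P)\|=e^{-1}$, and $PG_1P=0$. By analytic perturbation theory \cite{K}, for small $\lambda$ and $|z|\leq1$ the operator $G$ has a spectral projection $P_\lambda=P+O(\lambda)$. On its range, $G$ is similar to a matrix $\lambda^2(\cL_z+O(\lambda))$. The matrix and the similarity, which is $1+O(\lambda)$, are analytic in $z$, and
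\[
\cL_z=PG_2P+\int_0^\infty PG_1e^{sG_0}G_1P\,ds .
\]
Since $e^G$ is norm continuous in $\lambda$, we also have $e^{tG}(1-P_\lambda)=O(e^{-t/2})$.

The integrand does not depend on $\vartheta$. Computing it at $\vartheta=0$, we obtain the Davies generator \cite{D} with a counting field:
\begin{align*}
\cL_zO=i[h'+h'',O]&+\gamma_+(z)L^*OL-\tfrac12\gamma_+(0)\{L^*L,O\}\\
&+\gamma_-(z)LOL^*-\tfrac12\gamma_-(0)\{LL^*,O\}.
\end{align*}
Here $h''$ is a real combination of $L^*L$ and $LL^*$, independent of $z$ and $\lambda$. With $(s)$ denoting the free evolution,
\[
\gamma_+(z)=\int_{\mathbb R}\omega_R\big(Y^*Y^z(s)\big)\,ds,\qquad\gamma_-(z)=\int_{\mathbb R}\omega_R\big(Y(Y^*)^z(s)\big)\,ds .
\]
We fix $b$ by $\gamma_+(0)=1$, and take $h'=h-h''$.

The channels are distinct, so these expectations factorize. Up to a common constant, $\gamma_\pm(z)$ is the average, over a Gaussian measure on the hyperplane of energy conservation, of a product of $d$ factors. An annihilation operator in $Y$, respectively $Y^*$, contributes $\alpha_lf_1e^z+(1-\alpha_l)f_2$. A creation operator contributes $\alpha_l(1-f_1)e^{-z}+(1-\alpha_l)(1-f_2)$. As the width tends to zero, the Gaussian measure concentrates at $(E_1,\dots,E_d)$. Hence, locally uniformly in $z$,
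\begin{equation}\label{lim}
\gamma_+(z)\to m_+(z),\qquad\gamma_-(z)\to\varepsilon\,m_-(z).
\end{equation}
Here $m_\pm$ are the moment generating functions of sums of $d$ independent variables bounded by $1$. With $\bar f_l=\alpha_lf_1(E_l)+(1-\alpha_l)f_2(E_l)$,
\[
\varepsilon=\prod_{l\leq k+1}\frac{1-\bar f_l}{\bar f_l}\prod_{l\geq k+2}\frac{\bar f_l}{1-\bar f_l}.
\]

Suppose that, for the limiting values (\ref{lim}), $0$ is a simple eigenvalue of $\cL_0$ and all other eigenvalues have negative real part. Let $e(z)$ be the eigenvalue of $\cL_z$ which continues $0$. The right eigenvector at $z=0$ is the identity matrix, which represents $\Omega$. So for small width and small $\lambda$, uniformly in a small disc around $z=0$,
\[
\log\bE e^{zQ_t}=t\lambda^2\tilde e(z)+O(1)\qquad(t\to\infty),
\]
where $\tilde e$ is analytic and tends to $e$ when first $\lambda$ and then the width tend to zero. By Cauchy's formula, the limits (\ref{rates}) exist, with $J=\lambda^2\tilde e'(0)$ and $S=\lambda^2\tilde e''(0)$. It remains to verify the spectral assumption and to compute $e'(0)$ and $e''(0)$.

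\medskip
{\em Step 3: the rates.} Write $\bar f_l/(1-\bar f_l)=e^{-E_l+\bar\mu_l}$. Then $|\bar\mu_l|\leq A/2$. Since $1-f_1(-E)=f_2(E)$, we have $\bar\mu_l=-\bar\mu_1$ for $k+2\leq l\leq d-1$. Since $a\geq\frac12$,
\[
e^{\bar\mu_1}\geq\frac{1+e^{E_*}\cosh(A/2)}{e^{E_*}+\cosh(A/2)}>1 .
\]
The energies cancel in $\varepsilon$. Hence $\varepsilon\leq e^{A-2k\bar\mu_1}$ is exponentially small in $k$.

Let $p=af_1(E_*)/\bar f_1>\frac12$. In the sum described by $m_+$, there are $k$ variables equal to $1$ with probability $p$ and $k$ variables equal to $-1$ with probability $1-p$; otherwise these variables vanish. The mean and the variance of the whole sum are thus
\begin{equation}\label{mvk}
m_k=k(2p-1)+O(1),\qquad v_k=2kp(1-p)+O(1).
\end{equation}

\medskip
{\em Step 4: the clock.} For the limiting rates,
\[
\cL_zO=\cD O+\varepsilon\cB_zO+m_+(z)\langle u,Ou\rangle L^*L,
\]
where $\cD O=Z^*O+OZ$ and $\cB_zO=m_-(z)LOL^*-\frac12\{LL^*,O\}$. In the orthonormal basis of Laguerre functions $v_0,\dots,v_{n-1}$ one has $v_i(0)=1$ and $\int s\,v_i(s)^2ds=2i+1$. Hence $\|L\|^2=n$. The map $-\cD^{-1}=\int_0^\infty e^{s\cD}ds$ is positive, so its norm is attained at the identity:
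\[
\|\cD^{-1}\|=\sup_{\|v\|=1}\int_0^\infty s|v(s)|^2ds\leq\sum_{i<n}(2i+1)=n^2 .
\]
So $\cD_\varepsilon=\cD+\varepsilon\cB_0$ is invertible for large $k$, with $\|\cD_\varepsilon^{-1}\|\leq2n^2$. It generates a positive semigroup, and $\cD_\varepsilon1=-L^*L$.

For a state $\rho$ of the sample let $w_\rho(s)=\rho(e^{s\cD_\varepsilon}L^*L)\geq0$. This analytic function does not vanish identically. Otherwise $\rho(\cD_\varepsilon^i1)=0$ for all $i\geq1$, and the Cayley-Hamilton theorem would give $\rho(1)=0$. By Duhamel's formula,
\[
\rho(e^{\cL_0}O)\geq\int_0^1w_\rho(s)\,\langle u,(e^{(1-s)\cL_0}O)u\rangle\,ds\qquad(O\geq0).
\]
After unit time, any two states therefore dominate a common nonzero positive functional, and their distance is less than $2$. By compactness, the dual of $e^{\cL_0}$ is a strict contraction on the self-adjoint functionals which vanish on $1$. This proves the spectral assumption of Step 2.

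Near $z=0$, the eigenvalue equation for $\cL_z$ reads $R(e(z),z)=1$, where
\[
R(\zeta,z)=m_+(z)\,\big\langle u,\big[(\zeta-\cD-\varepsilon\cB_z)^{-1}L^*L\big]u\big\rangle .
\]
For $\varepsilon=0$ this function equals
\[
m_+(z)\int_0^\infty e^{-\zeta s}|u(s)|^2ds=m_+(z)(1+\zeta)^{-(2n-1)},
\]
and the solution is $m_+(z)^{1/(2n-1)}-1$. The norms of $L$ and $\cD_\varepsilon^{-1}$, and the first two derivatives of $m_\pm$ at $0$, are bounded by powers of $k$. By the resolvent identity, the derivatives of $R$ of order at most two at $(0,0)$ differ from their values for $\varepsilon=0$ by $O(k^{C'}\varepsilon)$, with a fixed exponent $C'$. In particular $\partial_\zeta R(0,0)=-(2n-1)+o(1)$. Implicit differentiation gives, up to errors exponentially small in $k$,
\[
e'(0)=\frac{m_k}{2n-1},\qquad e''(0)=\frac{v_k}{2n-1}+\frac{m_k^2}{(2n-1)^2}.
\]
Thus $e'(0)>0$ for large $k$. By (\ref{mvk}) and $n=k^2$,
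\[
\lim_{k\to\infty}\frac{e''(0)}{e'(0)}=\frac{2p(1-p)}{2p-1}=\frac1{\sinh\big(\frac\kappa2+\log\frac{f_1(E_*)}{f_2(E_*)}\big)} .
\]
Since $f_1(E_*)/f_2(E_*)\to e^A$ as $E_*\to\infty$, the theorem is proved.
\end{proof}

In these examples $\sigma/\Phi(J,S)$ approaches $A/(A+\kappa/2)$. For $\kappa=0$ the ratio is $1$, so (\ref{steady}) is sharp at every value of $\sigma/J$, and the constant $c=2$ of independent electrons does not survive interactions. For fixed $\kappa>0$ the ratio tends to zero with $A$. For $\kappa=\infty$, which means separate contacts to the two reservoirs, the Fano factor can be made arbitrarily small at any given bias.

\end{document}
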